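\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{The number of sequentially Cohen-Macaulay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the number of graphs on $n$ vertices whose edge ideals are sequentially Cohen-Macaulay. Over any field, these graphs form a proportion $2^{-n(\log n)^{3+o(1)}}$ of all graphs, and the same is true of shellable and of vertex decomposable graphs. For the lower bound, we use cover-free families to show that a graph with $n$ vertices and independence number $a$ becomes vertex decomposable after the addition of $O(a^2\log n)$ vertices. For the upper bound, we show that any fixed graph occurs as a link in all but a proportion $2^{-\Omega(n(\log n)^3/\log\log n)}$ of the graphs on $n$ vertices. This upper bound applies to every proper class of graphs that is closed under links, including the Cohen-Macaulay and the well-covered graphs.
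\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Let $k$ be a field, and let $G$ be a simple graph whose vertices are the variables of $R=k[x_1,\dots,x_n]$. The \textbf{edge ideal} $\I(G)$ is generated by the products $x_ix_j$ of adjacent vertices. It is the Stanley-Reisner ideal of the complex of independent sets of $G$. This paper concerns the following property, due to Stanley \cite{Stanley}.

\begin{definition} \label{d.scm}
The graph $G$ is \textbf{sequentially Cohen-Macaulay} if $R/\I(G)$ has a finite filtration by graded submodules whose successive quotients, read from the bottom up, are Cohen-Macaulay of strictly increasing dimension. It is \textbf{Cohen-Macaulay} if $R/\I(G)$ is a Cohen-Macaulay ring.
\end{definition}

Many families of such graphs are known. Francisco and Van Tuyl \cite{FVT} proved that chordal graphs are sequentially Cohen-Macaulay, and Woodroofe \cite{W} extended this to graphs whose induced cycles all have length three or five. Other examples are made by attaching \emph{whiskers}, that is, pendant edges. Villarreal \cite{V} showed that attaching one at every vertex gives a Cohen-Macaulay graph. Francisco and H\`a \cite{FH} showed that for the sequential property it is enough to attach them along a vertex cover. Cook and Nagel \cite{CN} partitioned the vertices into cliques and used a single new vertex for each clique.

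No classification is in sight, and so we ask for a count: How many graphs on $n$ vertices are sequentially Cohen-Macaulay? Small Cohen-Macaulay graphs have been searched by computer \cite{BVV, VT}, but we know of no asymptotic estimate in the literature. The families above give lower bounds. The first two are closed under induced subgraphs, and so they contain only a proportion $2^{-\Omega(n^2)}$ of all graphs \cite{BT}. The construction of Cook and Nagel does better and reaches $2^{-O(n^{3/2})}$; see Corollary~\ref{c.cm}. We show that the true proportion is much larger, and we find its exponent up to a factor of order $\log\log n$. Throughout, $\log$ is the logarithm to base two.

\medskip

\noindent {\bf Theorem~\ref{t.main}.} There is an absolute constant $c>0$ such that, for all large $n$ and every field, the number $s(n)$ of sequentially Cohen-Macaulay graphs on $n$ labeled vertices satisfies
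\[ \binom n2-8n(\log n)^3 \;\le\; \log s(n)\;\le\; \binom n2-c\,\frac{n(\log n)^3}{\log\log n}. \]
The same bounds hold for shellable graphs and for vertex decomposable graphs.

\medskip

The exponent three comes from coding theory. To prove the lower bound we let each whisker serve many vertices at once, and we distribute the whiskers according to a \emph{cover-free family} in the sense of \cite{KS, EFF}. Theorem~\ref{t.shared} shows that the resulting graph is vertex decomposable. Most graphs have independence number at most about $2\log n$, and for these $O((\log n)^3)$ new vertices are enough. Each new vertex costs about $n$ bits in the count.

The upper bound says that no other construction is much cheaper. A \textbf{link} of $G$ is a graph obtained by deleting an independent set together with all of its neighbors. Links of sequentially Cohen-Macaulay graphs are sequentially Cohen-Macaulay, and our second main result shows that it is expensive to avoid even one link.

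\medskip

\noindent {\bf Theorem~\ref{t.links}.} For every graph $F$ there is a constant $c_F>0$ such that, for all large $n$, at most
\[ 2^{\binom n2-c_Fn(\log n)^3/\log\log n} \]
graphs on $n$ labeled vertices have no link isomorphic to $F$.

\medskip

We prove Theorem~\ref{t.links} by showing that a sufficiently quasirandom graph has $F$ as a link unless it has many vertices of low degree. The treatment of the low-degree vertices adapts the arguments of Ruszink\'o \cite{R} and F\"uredi \cite{Fu} for the D'yachkov-Rykov bound \cite{DR} on cover-free families. The other vertices are handled by a variant of Bollob\'as's lemma \cite{B} that all large vertex sets of a random graph contain large independent sets.

There are two consequences for the structure of these graphs. Almost every sequentially Cohen-Macaulay graph has $(\log n)^{3+o(1)}$ vertices of degree less than $0.45n$ (Corollary~\ref{c.typical}). Also, $(\log n)^{3+o(1)}$ is the number of vertices that must be added to a random graph to make it sequentially Cohen-Macaulay (Corollary~\ref{c.random}).

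We leave two things undetermined. One is the factor $\log\log n$, which reflects the gap between the known bounds for cover-free families. The other is the corresponding exponent for Cohen-Macaulay graphs, which we place only between $n(\log n)^3/\log\log n$ and $n^{3/2}$.

\section{Preliminaries} \label{s.prelims}

Here we set up notation and state the results that we quote from combinatorial commutative algebra and from probability.

\begin{notation}
For a set $A$ of vertices of $G$, we write $N(A)$ for the set of vertices with a neighbor in $A$, and we put $N[A]=A\cup N(A)$. For a single vertex we write $N(v)$ and $N[v]$. The graph $G\bs A$ is the subgraph induced on $V_G\bs A$. Thus the links of $G$ are the graphs $G\bs N[A]$ with $A$ independent. The largest size of an independent set is $\alpha(G)$, and $G$ is \textbf{well-covered} if all its maximal independent sets have that size. A \textbf{random graph} is chosen uniformly among the graphs on $\{1,\dots,n\}$.
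\end{notation}

We use the graph form \cite{W} of the vertex decomposability of Bj\"orner and Wachs \cite{BW}.

\begin{definition} \label{d.vd}
A graph $G$ is \textbf{vertex decomposable} if it has no edges, or if it has a vertex $v$ such that
\begin{enumerate}
\item[$(i)$] $G\bs\{v\}$ and $G\bs N[v]$ are vertex decomposable, and
\item[$(ii)$] no independent set of $G\bs N[v]$ is a maximal independent set of $G\bs\{v\}$.
\end{enumerate}
\end{definition}

A graph is \textbf{shellable} if its complex of independent sets is shellable in the nonpure sense. The next theorem collects all of the algebra that we need.

\begin{theorem} \label{t.known}
The following statements hold over every field.
\begin{enumerate}
\item[(i)] Vertex decomposable graphs are shellable \cite{BW}, and shellable graphs are sequentially Cohen-Macaulay \cite{Stanley}.
\item[(ii)] A graph is Cohen-Macaulay if and only if it is sequentially Cohen-Macaulay and well-covered \cite[Lemma 3.6]{FVT}.
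\item[(iii)] Every link of a sequentially Cohen-Macaulay graph is sequentially Cohen-Macaulay \cite[Theorem 3.3]{VTV}.
\item[(iv)] The four-cycle $C_4$ is not sequentially Cohen-Macaulay \cite[Proposition 4.1]{FVT}.
\end{enumerate}
\end{theorem}

Part (iii) is stated in \cite{VTV} for $G\bs N[v]$, and the general case follows by iteration.

We also need two inequalities. Hoeffding's inequality \cite{H} says that the number of heads in $z$ tosses of a fair coin is at least $z/2+\lambda$, or at most $z/2-\lambda$, each with probability at most $\exp(-2\lambda^2/z)$. The following is a special case of Janson's inequality \cite[Theorem 2.14]{JLR}, applied to the complement of a random graph.

\begin{theorem} \label{t.janson}
Let $\A$ be a nonempty family of $s$-element sets of vertices, where $s\ge 2$, and put
\[ \mu=|\A|\,2^{-\binom s2}, \qquad \overline{\Delta}=\sum 2^{-2\binom s2+\binom{|A\cap A'|}{2}}. \]
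The sum is over all $(A,A')\in\A\times\A$ with $|A\cap A'|\ge 2$, including those with $A=A'$. Then the probability that no member of $\A$ is independent in a random graph is at most $\exp(-\mu^2/2\overline{\Delta})$.
\end{theorem}

\section{Shared whiskers and sequentially Cohen-Macaulay graphs} \label{s.scm}

The goal of this section is to construct many vertex decomposable graphs. An ordinary whisker at $v$ supplies a neighbor of $v$ that is adjacent to nothing else. We ask for less: the neighbor may depend on an independent set containing $v$, and it has to avoid only the rest of that set.

\begin{definition} \label{d.shared}
An independent set $W$ of $G$ is a \textbf{set of shared whiskers} if, for every independent set $A\subset V_G\bs W$ and every $v\in A$, some $w\in W$ satisfies $N(w)\cap A=\{v\}$.
\end{definition}

If whiskers are attached along a vertex cover as in \cite{FH}, then the new vertices and the vertices outside the cover together form a set of shared whiskers. The new vertices in the construction of \cite{CN} form one as well. Those graphs are known to be vertex decomposable \cite{CN, DE, W}, and the usual induction carries over to our setting.

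\begin{theorem} \label{t.shared}
A graph that has a set of shared whiskers is vertex decomposable.
\end{theorem}

\begin{proof}
Let $W$ be a set of shared whiskers of $G$, and let $S=V_G\bs W$. We use induction on $|S|$. If $S$ is empty, then $G$ has no edges. Otherwise, fix $v\in S$.

The set $W$ is a set of shared whiskers of $G\bs\{v\}$. We claim that $W\bs N(v)$ is one of $G\bs N[v]$. Let $A\subset S\bs N[v]$ be independent, and let $u\in A$. Then $A\cup\{v\}$ is independent, so some $w\in W$ has $u$ as its only neighbor in $A\cup\{v\}$. In particular $w\notin N(v)$, which proves the claim. By induction, condition $(i)$ of Definition~\ref{d.vd} holds.

For condition $(ii)$, let $J$ be an independent set of $G\bs N[v]$. Choose $w\in W$ whose only neighbor in the independent set $(J\cap S)\cup\{v\}$ is $v$. Since $w$ is adjacent to $v$, it does not belong to $J$. It has no neighbor in $J\cap S$ by its choice, and it has none in $J\cap W$ because $W$ is independent. Hence $J\cup\{w\}$ is a larger independent set of $G\bs\{v\}$.
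\end{proof}

Definition~\ref{d.shared} involves only sets of size at most the independence number, and it can be satisfied for all such sets at once. Let $\tau(a,n)$ be the least $m$ for which an $m$-element set has subsets $B_1,\dots,B_n$ with
\begin{equation} \label{e.cff}
B_v\not\subset\bigcup_{u\in A\bs\{v\}}B_u \qquad\text{whenever } v\in A\subset\{1,\dots,n\} \text{ and } |A|\le a.
\end{equation}
Such a family is called $(a-1)$-cover-free. We include the standard probabilistic bound in order to have an explicit constant.

\begin{lemma} \label{l.cff}
For $a,n\ge 2$ we have $\tau(a,n)\le\lceil ea^2\ln n\rceil$.
\end{lemma}

\begin{proof}
Let $m=\lceil ea^2\ln n\rceil$. Put each of $m$ points into each $B_v$ independently with probability $1/a$. For a pair $(A,v)$ as in \eqref{e.cff}, a given point lies in $B_v$ and in no other $B_u$ with $u\in A$ with probability at least $a^{-1}(1-a^{-1})^{a-1}\ge 1/(ea)$. So \eqref{e.cff} fails for this pair with probability less than $\exp(-m/(ea))\le n^{-a}$. There are at most $n^a$ pairs, and hence some choice works for all of them.
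\end{proof}

\begin{corollary} \label{c.embed}
Let $H$ be a graph with at most $n$ vertices and $\alpha(H)\le a$. Then $H$ is an induced subgraph of a vertex decomposable graph with $\tau(a,n)$ more vertices.
\end{corollary}

\begin{proof}
Let $W$ be a set of $\tau(a,n)$ new vertices with subsets $B_1,\dots,B_n$ satisfying \eqref{e.cff}. Join the vertex $v$ of $H$ to the elements of $B_v$, and add no other edges. Then $W$ is a set of shared whiskers, and Theorem~\ref{t.shared} applies.
\end{proof}

\begin{example} \label{e.sperner}
Suppose that $\alpha(H)=2$. Condition \eqref{e.cff} then holds for any antichain of nonempty sets, so $(1+o(1))\log n$ new vertices suffice. The construction of \cite{CN} needs one new vertex for each color in a coloring of the complement of $H$. This complement can be any triangle-free graph with an edge, and its chromatic number can have order $\sqrt{n/\log n}$ by \cite{Kim}.
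\end{example}

The edges added in Corollary~\ref{c.embed} do not depend on $H$. This gives the lower bound in our main theorem.

\begin{theorem} \label{t.lower}
For all large $n$, there are at least $2^{\binom n2-8n(\log n)^3}$ vertex decomposable graphs on $n$ labeled vertices.
\end{theorem}

\begin{proof}
Let $a=\lceil 2\log n\rceil$ and $m=\tau(a,n)$. Since $4e\ln 2<8$, Lemma~\ref{l.cff} gives $m\le 8(\log n)^3$ for large $n$. In a random graph on at most $n$ vertices, the expected number of independent sets of size $a+1$ is at most
\begin{equation} \label{e.alpha}
\frac{n^{a+1}}{(a+1)!}\,2^{-a(a+1)/2}\le\frac1{(a+1)!}.
\end{equation}
Therefore at least half of the graphs $H$ on $\{1,\dots,n-m\}$ have $\alpha(H)\le a$. By Corollary~\ref{c.embed}, each of these extends to a vertex decomposable graph on $\{1,\dots,n\}$, and different graphs $H$ have different extensions. The logarithm of the number of graphs obtained is at least
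\begin{equation} \label{e.count}
\binom{n-m}2-1\ge\binom n2-n\,\tau(a,n). \qedhere
\end{equation}
\end{proof}

The graphs just constructed need not be well-covered. For Cohen-Macaulay graphs, we record what the construction of Cook and Nagel gives.

\begin{corollary} \label{c.cm}
For all large $n$, there are at least $2^{\binom n2-2n^{3/2}}$ graphs on $n$ labeled vertices that are Cohen-Macaulay over every field.
\end{corollary}

\begin{proof}
Let $p=\lceil\sqrt n\,\rceil$, and set aside vertices $w_1,\dots,w_p$. Split the other vertices into sets $S_1,\dots,S_p$ of size at most $p$. Consider the graphs in which each $S_i$ is a clique and $N(w_i)=S_i$. The $w_i$ form a set of shared whiskers. Every maximal independent set meets each clique $N[w_i]$ exactly once, so these graphs are well-covered. They are Cohen-Macaulay by Theorems~\ref{t.shared} and \ref{t.known}. We have prescribed the status of at most $pn+pn/2\le 2n^{3/2}$ pairs of vertices, and all other pairs are free.
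\end{proof}

\section{Links and non-sequentially Cohen-Macaulay graphs} \label{s.notscm}

We now turn to the upper bound. By Theorem~\ref{t.known}, a graph that has $C_4$ as a link is not sequentially Cohen-Macaulay, so we look for conditions that force a given link to appear. The conditions must fail with extremely small probability, and they cannot rule out a few vertices of low degree.

Throughout this section, $n$ is large and $\delta=n^{-0.01}$. Let $H$ be a graph on $V=\{1,\dots,n\}$. We call a set $X\subset V$ \textbf{large} if $|X|\ge n^{0.9}$, and we call a vertex of $H$ \textbf{low} if its degree is less than $0.45n$. A vertex $u\in V$ is \textbf{exceptional for} $X$ if
\[ \bigl|\,|Y\bs N[u]|-|Y|/2\,\bigr|>\delta|X| \]
holds for $Y=X$, or for $Y=X\bs N[b]$ with some $b\in V\bs\{u\}$.

\begin{definition} \label{d.typical}
The graph $H$ is \textbf{typical} if every large set $X$ has the following two properties.
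\begin{enumerate}
\item[$(i)$] At most $n^{1/3}$ vertices are exceptional for $X$.
\item[$(ii)$] There is an independent set $A\subset X$ such that every $b\in V\bs X$ with $|X\bs N[b]|\le 0.6|X|$ has a neighbor in $A$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{l.typical}
A random graph fails to be typical with probability at most $2^{-n^{1.1}}$.
\end{lemma}

\begin{proof}
Let $r=\lceil n^{0.3}\rceil$. If $(i)$ fails for $X$, then at least $3r$ vertices are exceptional for $X$. For each such $u$, choose a set $Y_u$ that shows this, and write $b(u)$ for the vertex $b$ that defines $Y_u$, if there is one. Form an auxiliary graph by joining $u$ to $b(u)$. None of its subgraphs has more edges than vertices, so it is three-colorable. Hence there is a set $U$ of $r$ exceptional vertices such that $b(u)\notin U$ for all $u\in U$.

There are at most $2^nn^{2r}$ choices for $X$, $U$ and the function $b$ on $U$. Fix one, and reveal the status of all pairs of vertices disjoint from $U$. This determines the sets $Z_u=Y_u\bs U$ for $u\in U$. The numbers $|Z_u\bs N(u)|$ are then independent binomial random variables. If $Y_u$ shows that $u$ is exceptional, then
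\[ \bigl|\,|Z_u\bs N(u)|-|Z_u|/2\,\bigr|>\delta|X|-r\ge\delta|X|/2. \]
By Hoeffding's inequality, this has probability at most $2\exp(-\delta^2|X|/2)\le 2\exp(-n^{0.88}/2)$. Thus $(i)$ fails for some $X$ with probability at most
\[ 2^{n+r}n^{2r}\exp(-rn^{0.88}/2)\le \tfrac12\cdot 2^{-n^{1.1}}. \]

For $(ii)$, fix a large set $X$, put $x=|X|$, and reveal the status of all pairs not contained in $X$. This determines the set $D$ of vertices $b\notin X$ with $|X\bs N[b]|\le 0.6x$. Let $s=\lceil 1.4\log n\rceil$, and let $\A$ consist of the $s$-element subsets of $X$ that contain a neighbor of every $b\in D$. A given $b\in D$ has no neighbor in at most a fraction $0.6^s\le n^{-1.03}$ of the $s$-element subsets. Hence $|\A|\ge\frac12\binom xs$.

We apply Theorem~\ref{t.janson} to the random graph on $X$. A fixed $s$-element subset of $X$ meets at most $\binom sj\binom{x-j}{s-j}\le\binom xs(s^2/x)^j$ such subsets in exactly $j$ vertices. Therefore
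\[ \frac{\overline\Delta}{\mu^2}\le 2\sum_{j=2}^s\left(\frac{s^2\,2^{(j-1)/2}}{x}\right)^{j}. \]
For $2\le j\le 9$, the fraction in parentheses is at most $n^{-0.89}$. For $10\le j\le s$, it is at most $n^{-0.19}$, because $2^{(s-1)/2}\le n^{0.7}$. So every term is at most $n^{-1.78}$, and $\overline\Delta/\mu^2\le n^{-1.7}$. It follows that $(ii)$ fails for some $X$ with probability at most $2^n\exp(-n^{1.7}/2)\le\frac12\cdot 2^{-n^{1.1}}$.
\end{proof}

\begin{lemma} \label{l.low}
For $1\le\ell\le(\log n)^4$, a random graph has at least $\ell$ low vertices with probability at most $2^{-\ell n/300}$.
\end{lemma}

\begin{proof}
If $\ell$ given vertices are all low, then fewer than $0.45\ell n\le 0.46\ell(n-\ell)$ of the $\ell(n-\ell)$ pairs joining them to the other vertices are edges. By Hoeffding's inequality, this has probability at most $\exp(-0.0032\,\ell(n-\ell))$. Multiplying by $n^\ell$ gives the bound.
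\end{proof}

The next theorem is the main step, and it involves no randomness. Given an integer $q\ge1$, set
\begin{equation} \label{e.params}
h=\left\lfloor\frac{\log n}{100(q+1)}\right\rfloor,\qquad t=\left\lfloor\frac{\log n}{400\log\log n}\right\rfloor,\qquad m=h^2t.
\end{equation}
For fixed $q$, the number $m$ has order $(\log n)^3/\log\log n$.

\begin{theorem} \label{t.findlink}
Let $F$ be a graph with $q\ge1$ vertices, and let $n$ be large in terms of $q$. Let $H$ be a typical graph on $n$ vertices that is an induced subgraph of $G$. Let $M$ consist of the low vertices of $H$ and the vertices of $G$ outside $H$. If $|M|\le m$, then $G$ has a link isomorphic to $F$.
\end{theorem}

\begin{proof}
We will select distinct vertices of $V_H\bs M$ one at a time, at most $L=(q+1)h+q$ in all. At each moment, $X$ denotes the set of vertices of $V_H\bs M$ that have not been selected and have no selected neighbor. We never select a vertex that is exceptional for the current set $X$.

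We begin with two consequences of this rule. If $u$ is not exceptional for a large set $Y$, then $Y\bs N[u]$ and $Y\cap N(u)$ both have at least $(1/2-2\delta)|Y|$ elements. Since $L\le 0.01\log n+q$, we have
\begin{equation} \label{e.shrink}
(1/2-2\delta)^L\ge 2n^{-0.02}.
\end{equation}
Initially $|X|\ge n/2$, so $|X|\ge n^{0.98}$ at all times. Secondly, we claim that at all times
\begin{equation} \label{e.balance}
|X\bs N[b]|\le 0.6|X|\quad\text{for every unselected } b\in V_H\bs M.
\end{equation}
Initially the ratio $|X\bs N[b]|/|X|$ is at most $0.55n/(n-m)\le 0.56$, because $b$ is not low. Suppose that the ratio is $\beta$ when we select $u\ne b$. As $u$ is not exceptional for $X$, the new ratio is at most
\[ \frac{\beta/2+\delta}{1/2-\delta}\le\beta+5\delta. \]
Since $0.56+5L\delta\le 0.6$, the claim follows.

\smallskip

\emph{Step 1: Removing the vertices with many neighbors in $M$.} Call an element of $M$ uncovered if it has no selected neighbor. As long as some vertex of $X$ is not exceptional for $X$ and has more than $ht$ uncovered neighbors in $M$, select it. Since $|M|\le h^2t$, this happens at most $h$ times. The selected vertices form an independent set $A_1$. Let $X_1$ be the set $X$ at the end of this step, and let $M_1=M\bs N(A_1)$. Every vertex of $X_1$ that is not exceptional for $X_1$ has at most $ht$ neighbors in $M_1$.

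\smallskip

\emph{Step 2: Choosing a copy of $F$.} For $P\subset M_1$ with $|P|\le t$, let
\[ T_P=\{u\in X_1 \mid P\subset N(u)\}. \]
There are at most $(m+1)^t\le(\log n)^{3t}\le n^{0.01}$ such sets $P$. Call $P$ \emph{popular} if $|T_P|\ge n^{0.95}$. Let $Z$ be obtained from $X_1$ by deleting the vertices that are exceptional for $X_1$, and also the sets $T_P$ for all unpopular $P$. Then
\[ |Z|\ge n^{0.98}-n^{1/3}-n^{0.96}\ge n^{0.95}. \]
If $v\in Z$, then every subset $P$ of $N(v)\cap M_1$ with $|P|\le t$ is popular, because $v\in T_P$. Consequently,
\begin{equation} \label{e.split}
N(v)\cap M_1\text{ is a union of at most $h$ popular sets, for every } v\in Z.
\end{equation}

From now on we monitor the sets $T_P$ with $P$ popular, together with sets $Z_1,\dots,Z_q$ that are initially equal to $Z$. When a vertex $u$ is selected, we replace each monitored $T_P$ by $T_P\bs N[u]$. Thus $T_P$ is always contained in the current set $X$. The sets $Z_j$ will be replaced by $Z_j\bs N[u]$ or by $Z_j\cap N(u)$. We select only vertices that are exceptional neither for $X$ nor for any monitored set. By \eqref{e.shrink}, every monitored set then keeps at least $n^{0.93}$ elements, and so it remains large. The rule forbids at most $(n^{0.01}+q+1)n^{1/3}<n^{1/2}$ vertices at each moment. Hence we can always make our next selection from any monitored set we wish.

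Number the vertices of $F$ from $1$ to $q$. For $i=1,\dots,q$ in turn, select $v_i\in Z_i$ and stop monitoring $Z_i$. For each $j>i$, replace $Z_j$ by $Z_j\cap N(v_i)$ if $i$ and $j$ are adjacent in $F$, and by $Z_j\bs N[v_i]$ otherwise. The set $Q=\{v_1,\dots,v_q\}$ induces a copy of $F$. It lies in $Z\subset X_1$, so it is disjoint from $N[A_1]$.

\smallskip

\emph{Step 3: Covering the neighbors of $Q$ in $M$.} By \eqref{e.split}, the set $N(Q)\cap M_1$ is a union of at most $qh$ popular sets $P$. For each of them in turn, select a vertex from the current set $T_P$. Let $A_2$ be the set of vertices selected in this step. Each was in $X$ when it was selected, so $A_1\cup A_2$ is independent and disjoint from $N[Q]$. Moreover,
\begin{equation} \label{e.covered}
N(Q)\cap M\subset N(A_1\cup A_2).
\end{equation}
We have now selected at most $h+q+qh=L$ vertices, and we select no more.

\smallskip

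\emph{Step 4: Covering the other neighbors of $Q$.} Let $b\notin Q$ be a vertex of $G$ that has a neighbor in $Q$ and none in $A_1\cup A_2$. By \eqref{e.covered}, we have $b\in V_H\bs M$. Since $b$ has a neighbor in $Q$, it lies neither in $A_1\cup A_2$ nor in $X$. Thus \eqref{e.balance} applies to $b$. Property $(ii)$ of Definition~\ref{d.typical} now gives a single independent set $A_3\subset X$ that contains a neighbor of every such $b$.

By the definition of $X$, the set $A=A_1\cup A_2\cup A_3$ is independent and disjoint from $N[Q]$. We have also arranged that $N[Q]\bs Q\subset N(A)$. Extend $A$ to a maximal independent set $J$ of $G\bs N[Q]$. Then $N[J]$ contains every vertex outside $Q$ and no vertex of $Q$. Hence $G\bs N[J]$ is the subgraph induced on $Q$, which is isomorphic to $F$.
\end{proof}

Both results stated in the introduction follow quickly.

\begin{theorem} \label{t.links}
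For every graph $F$ there is a constant $c_F>0$ such that, for all large $n$, at most
\[ 2^{\binom n2-c_Fn(\log n)^3/\log\log n} \]
graphs on $n$ labeled vertices have no link isomorphic to $F$.
\end{theorem}

\begin{proof}
The graph with no vertices is a link of every graph, so we may assume that $F$ has $q\ge 1$ vertices. Let $m$ be as in \eqref{e.params}, and apply Theorem~\ref{t.findlink} with $G=H$. A graph with no link isomorphic to $F$ either is not typical or has more than $m$ low vertices. By Lemmas~\ref{l.typical} and \ref{l.low}, the proportion of such graphs is at most $2^{-n^{1.1}}+2^{-mn/300}$. The result follows because $m$ has order $(\log n)^3/\log\log n$.
\end{proof}

\begin{theorem} \label{t.main}
There is an absolute constant $c>0$ such that, for all large $n$ and every field, the number $s(n)$ of sequentially Cohen-Macaulay graphs on $n$ labeled vertices satisfies
\[ \binom n2-8n(\log n)^3 \;\le\; \log s(n)\;\le\; \binom n2-c\,\frac{n(\log n)^3}{\log\log n}. \]
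The same bounds hold for shellable graphs and for vertex decomposable graphs.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.known}, each of the three classes contains the vertex decomposable graphs, and no graph in any of them has $C_4$ as a link. Apply Theorem~\ref{t.lower}, and apply Theorem~\ref{t.links} with $F=C_4$.
\end{proof}

Since $n!\le 2^{n\log n}$, the same estimates hold for isomorphism classes, with $9$ in place of $8$. Comparing the two halves of the argument also tells us something about a graph chosen at random from the class.

\begin{corollary} \label{c.typical}
There is a constant $c>0$ such that all but a proportion $o(1)$ of the sequentially Cohen-Macaulay graphs on $n$ labeled vertices have between $c(\log n)^3/\log\log n$ and $2500(\log n)^3$ vertices of degree less than $0.45n$.
\end{corollary}

\begin{proof}
Take $q=4$ in \eqref{e.params}. By Theorem~\ref{t.findlink} with $F=C_4$, a sequentially Cohen-Macaulay graph with at most $m$ low vertices is not typical. By Lemma~\ref{l.typical}, such graphs form a proportion at most $2^{-n^{1.1}}$ of all graphs. By Lemma~\ref{l.low}, the graphs with more than $2500(\log n)^3$ low vertices form a proportion at most $2^{-8.3n(\log n)^3}$. Both proportions are negligible compared with $2^{-8n(\log n)^3}$.
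\end{proof}

In the next corollary the new vertices may be joined to $H$ and to one another in any way. It shows that shared whiskers are nearly the most economical choice.

\begin{corollary} \label{c.random}
Let $H$ be a random graph on $n$ vertices. With probability tending to one, the least value of $|V_G|-n$ over the sequentially Cohen-Macaulay graphs $G$ that contain $H$ as an induced subgraph lies between $c(\log n)^3/\log\log n$ and $8(\log n)^3$, where $c>0$ is an absolute constant.
\end{corollary}

\begin{proof}
By \eqref{e.alpha} and Lemmas~\ref{l.typical} and \ref{l.low}, with probability tending to one $H$ is typical, has no low vertices, and satisfies $\alpha(H)\le\lceil2\log n\rceil$. The upper bound then follows from Corollary~\ref{c.embed} and Lemma~\ref{l.cff}. The lower bound is Theorem~\ref{t.findlink} with $F=C_4$.
\end{proof}

Theorem~\ref{t.links} bounds the size of any class that is closed under links and omits some graph. For instance, links of well-covered graphs are well-covered, and the path on three vertices is not well-covered. Together with Corollary~\ref{c.cm}, this gives the following.

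\begin{corollary} \label{c.wc}
There is a constant $c>0$ such that, for all large $n$, the number of Cohen-Macaulay graphs and the number of well-covered graphs on $n$ labeled vertices both lie between
\[ 2^{\binom n2-2n^{3/2}}\quad\text{and}\quad 2^{\binom n2-cn(\log n)^3/\log\log n}. \]
\end{corollary}

We end with the two remaining gaps. For $a=\lceil2\log n\rceil$, the best bounds we know for $\tau(a,n)$ are Lemma~\ref{l.cff} and the lower bound of order $(\log n)^3/\log\log n$ from \cite{DR, R, Fu}. By \eqref{e.count}, a smaller cover-free family would improve the lower bound in Theorem~\ref{t.main}. Conversely, removing the factor $\log\log n$ from the upper bound in that theorem would prove that $\tau(a,n)$ has order $(\log n)^3$.

The gap in Corollary~\ref{c.wc} is much wider. Shared whiskers make a graph vertex decomposable, but they do not make its maximal independent sets equal in size. We do not know whether Cohen-Macaulay graphs form a proportion as large as $2^{-n^{1+o(1)}}$ of all graphs.

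\end{document}
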